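\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[thm]{Examples}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The normal distribution is exactly three times\\ freely selfdecomposable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasebe, Sakuma and Thorbj{\o}rnsen proved that the Askey-Wimp-Kerov
distribution $\mu_c$ is freely selfdecomposable for $c\in[-1,0]$, the case
$c=0$ being the normal law. We show that this is the whole range: for $c>0$
the law $\mu_c$ is not even freely infinitely divisible. Within the range,
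every $\mu_c$ is twice freely selfdecomposable, which is optimal for $c$ near
$-1$, and the normal law is three but not four times freely selfdecomposable.
We also characterize free selfdecomposability among all densities $p$ for which
$-p'/p$ is a Pick function. In particular the $q$-Gaussian laws with
$q\in[0,1]$ are freely selfdecomposable, and a beta or gamma law is freely
selfdecomposable if and only if its shape parameters are at least $3/2$.
\end{abstract}

\section{Introduction}

Selfdecomposable laws arose as the limits of normalized sums of independent
random variables. By iterating their defining decomposition, Urbanik arranged
them in a decreasing chain of subclasses (see \cite{Ur,Sa}). This theory has a
counterpart for free additive convolution $\boxplus$, and some classical laws,
above all the normal law, unexpectedly take part in it. We study how far this
goes.

Let $\C^\pm$ be the open upper and lower half-planes. For a probability measure
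$\mu$ on $\R$ put $G_\mu(z)=\int(z-t)^{-1}\mu(dt)$ and $F_\mu=1/G_\mu$ on
$\C^+$. The Voiculescu transform $\varphi_\mu(z)=F_\mu^{-1}(z)-z$ is defined on
a truncated cone in $\C^+$ and is additive under $\boxplus$. It detects the
freely infinitely divisible (FID) laws as follows.

\begin{thm}[Bercovici and Voiculescu \cite{BV}]\label{thm:BV}
The law $\mu$ is FID if and only if $\varphi_\mu$ extends to an analytic map
$\C^+\to\C^-\cup\R$. In that case
\[
\varphi_\mu(z)=\gamma+\int_\R\Big(\frac1{z-t}+\frac t{1+t^2}\Big)\tau_\mu(dt)
\]
for a unique real $\gamma$ and a unique measure $\tau_\mu$ with
$\int(1+t^2)^{-1}\tau_\mu(dt)<\infty$.
\end{thm}

The free L\'evy measure of $\mu$ is $t^{-2}\tau_\mu(dt)$ on $\R\setminus\{0\}$.
Let $\DD_b$ denote dilation by $b$. Following \cite{BNT}, $\mu$ is
\emph{freely selfdecomposable} (FSD) if for each $b\in(0,1)$ there is a law
$\mu^{(b)}$ with $\mu=\DD_b\mu\boxplus\mu^{(b)}$. Then $\mu$ and $\mu^{(b)}$
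are FID. Let $L_0(\boxplus)$ be the class of FSD laws, and let
$L_m(\boxplus)$ consist of those for which every $\mu^{(b)}$ lies in
$L_{m-1}(\boxplus)$ (cf.\ \cite{Ju}). The members of $L_m(\boxplus)$ are called
$m+1$ \emph{times} FSD.

We call a measure \emph{unimodal} if it has the form $a\delta_0+f(t)\,dt$ with
$f$ non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$. This
property passes to vague limits. We use three standard facts.
\begin{enumerate}[\rm(F1)]
\item A FID law is FSD if and only if its free L\'evy measure is
$k(t)|t|^{-1}dt$ with $k$ non-decreasing on $(-\infty,0)$ and non-increasing on
$(0,\infty)$ (see \cite{BNT,HST}). In particular $\mu$ is FSD if $\tau_\mu$ is
unimodal.
\item If FID laws $\mu_n$ converge weakly to $\mu$, then $\mu$ is FID and
$\tau_{\mu_n}\to\tau_\mu$ vaguely \cite[Theorem 3.8]{BNT}.
\item If $\mu$ is FID and symmetric with moments of all orders, then so is the
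finite measure $\tau_\mu$ symmetric with moments of all orders. Its $n$-th
moment is the $(n+2)$-th free cumulant of $\mu$, and
$\varphi_\mu(z)=\int(z-t)^{-1}\tau_\mu(dt)$ (see \cite{BG} and
\cite[Theorem 3.2.1]{Ak}).
\end{enumerate}

For $c\ge-1$ the Askey-Wimp-Kerov distribution $\mu_c$ is the symmetric law
with
\[
G_{\mu_c}(z)=\cfrac1{z-\cfrac{c+1}{z-\cfrac{c+2}{z-\cdots}}}
\]
(see \cite{AW,Ke}). Thus $\mu_{-1}=\delta_0$ and $\mu_0=N(0,1)$. Belinschi,
Bo\.zejko, Lehner and Speicher \cite{BBLS} proved that $\mu_c$ is FID for
$c\in[-1,0]$, and they reported numerical computations showing that this fails
for several $c>0$. Hasebe, Sakuma and Thorbj{\o}rnsen \cite{HST} proved that
$\mu_c$ is FSD for $c\in[-1,0]$. The strongest later result that we know of is
due to Hasebe and Ueda \cite{HU}, who showed that $\tau_{N(0,1)}$ has a real
analytic density which decreases strictly on $(0,\infty)$. Free infinite
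divisibility is also known for the $q$-Gaussian laws \cite{ABBL} and for many
ultraspherical, beta and gamma laws \cite{AB,Ha14}. In \cite{BBLS} it is asked
whether a broader theory lies behind the Gaussian case.

We obtain the following results.
\begin{enumerate}[\rm(I)]
\item \emph{The whole range.} The law $\mu_c$ is FSD, or merely FID, if and
only if $c\le0$ (Theorem~\ref{thm:range}).
\item \emph{The order of selfdecomposability.} For all $c\in[-1,0]$ we have
$\mu_c\in L_1(\boxplus)$, and $L_1$ cannot be replaced by $L_2$
(Theorem~\ref{thm:L1}). Every non-degenerate normal law lies in
$L_2(\boxplus)\setminus L_3(\boxplus)$ (Theorem~\ref{thm:normal}).
\item \emph{A general criterion.} If $p$ is a density on an interval and
$-p'/p$ is a Pick function, then $p$ is FSD if and only if it is FID, if and
only if it vanishes to order at least $1/2$ at each finite endpoint
(Theorem~\ref{thm:Pick}). The normal law is the case $-p'(x)/p(x)=x$.
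\end{enumerate}
We do not determine the exact order of $\mu_c$ for intermediate $c$ in
$(-1,0)$.

Section~\ref{sec:Pick} proves (III) and is independent of the rest.
Section~\ref{sec:AWK} treats the family $(\mu_c)$, and
Section~\ref{sec:normal} the normal law. Three technical lemmas are proved in
the appendix.

\section{A characterization of free selfdecomposability in terms of the
density}\label{sec:Pick}

Let $I=(A,B)$ with $-\infty\le A<B\le\infty$. We call a probability density $p$
a \emph{Pick density} on $I$ if it vanishes outside $I$, is positive and smooth
on $I$, and $W=-p'/p$ extends analytically to $\C^+\cup I\cup\C^-$ with
$\im W\ge0$ on $\C^+$. Equivalently,
\begin{equation}\label{eq:W}
W(x)=ax+b+\int_{\R\setminus I}\Big(\frac1{r-x}-\frac r{1+r^2}\Big)\Lambda(dr),
\qquad(x\in I),
\end{equation}
with $a\ge0$, $b\in\R$ and $\int(1+r^2)^{-1}\Lambda(dr)<\infty$. Such a density
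is log-concave, hence bounded. Its \emph{exponent} at a finite endpoint $E$ is
\begin{equation}\label{eq:exponent}
\Lambda(\{E\})=\lim_{x\to E}(E-x)W(x)=\lim_{x\to E}\frac{\log p(x)}{\log|x-E|}.
\end{equation}

We begin with finite products. The use of the argument principle with a barrier
on which $\re p\le0$ comes from \cite{BH,Ha16}. The domain $\Xi$ below
generalizes the one used for the normal law in \cite{HU}.

\begin{lem}\label{lem:product}
Let $I=(A,B)$ be bounded, and let $\mu$ have density
$p(x)=C\prod_{j=1}^n|x-r_j|^{\alpha_j}$ on $I$, with distinct
$r_j\in\R\setminus I$ and $\alpha_j>0$. Suppose that $A$ and $B$ occur among
the $r_j$, with exponents greater than $1/2$. Then $\mu$ is FID and $\tau_\mu$
is unimodal.
\end{lem}

\begin{proof}
\emph{Step 1: the domain.} Put $\widetilde G(z)=\int p(t)(z-t)^{-1}dt$ for
$z\notin[A,B]$. Since $p$ is H\"older continuous on $\R$, the function
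$\widetilde G$ has continuous boundary values from each half-plane. Extend $p$
from $I$ to $\C^-$ using principal powers of $z-r_j$ for $r_j\le A$ and of
$r_j-z$ for $r_j\ge B$. Then $G=G_\mu$ continues analytically through $I$ by
\[
G(z)=\widetilde G(z)-2\pi i\,p(z),\qquad(z\in\C^-).
\]
Let $\Theta$ be the continuous argument of $p$ that vanishes on $I$. For fixed
$y<0$, the function $x\mapsto\Theta(x+iy)$ has positive derivative and runs from
$-\pi\sum_{r_j\le A}\alpha_j<-\frac\pi2$ to
$\pi\sum_{r_j\ge B}\alpha_j>\frac\pi2$. Hence $\Theta(x_\pm(y)+iy)=\pm\frac\pi2$
defines two continuous curves in $\C^-$, which we call the \emph{sides}.

As $y\uparrow0$, $\Theta(x+iy)$ tends to $0$ for $x\in I$. Its limit exceeds
$\frac\pi2$ for $x>B$ and is less than $-\frac\pi2$ for $x<A$. So $x_+(y)\to B$
and $x_-(y)\to A$. Put
\[
\Xi=\C^+\cup I\cup\{x+iy: y<0,\ x_-(y)<x<x_+(y)\}.
\]
Then $G$ is continuous on $\overline\Xi$. On the sides $\re p=0$, so
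$\im G=\im\widetilde G>0$ there. On $\R\setminus I$ the function $G$ is real
with values in $[G(A),G(B)]$, where $G(A)<0<G(B)$. As $z\to\infty$ in $\Xi$,
$G\to0$ in the upper half-plane and $|G|\to\infty$ in the lower one.

\emph{Step 2: inversion.} Fix $w\in\C^-$. Truncate $\Xi$ by a large semicircle
in $\C^+$ and by a horizontal segment at height $-Y$, and traverse the boundary
counterclockwise. Except on this bottom segment, $\im(G-w)>0$. On the bottom
segment $G-w=-2\pi i\,p\cdot(1+o(1))$ uniformly as $Y\to\infty$. So along it
the argument of $G-w$ increases from $-\pi+o(1)$ to $o(1)$, and along the rest
of the boundary it increases by $\pi+o(1)$. Therefore $G-w$ has exactly one
zero $K(w)$ in $\Xi$, and this zero is simple.

The function $K\colon\C^-\to\Xi$ is analytic, and by uniqueness $K(1/z)-z$
extends $\varphi_\mu(z)$ to $\C^+$. Its imaginary part is non-positive. This is
obvious if $K(1/z)\notin\C^+$, and otherwise it follows from
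$\im F_\mu(\zeta)\ge\im\zeta$ at $\zeta=K(1/z)$. Thus $\mu$ is FID.

\emph{Step 3: monotonicity.} Integration by parts gives
$G'(z)=\int p'(t)(z-t)^{-1}dt$ on $\C^+$. Since
$p'(t)/p(t)=\sum\alpha_j/(t-r_j)$, partial fractions yield
\begin{equation}\label{eq:Gprime}
G'(z)=\sum_j\alpha_j\frac{G(z)-G(r_j)}{z-r_j},
\end{equation}
and this persists on $\Xi$. By Step 1, $K$ is bounded near each non-zero real
point. Hence $\tau_\mu$ is absolutely continuous on $\R\setminus\{0\}$, with
density $-\frac1\pi\im K(1/t)$ in the sense of boundary values.

For $0<w<G(B)$ the function $K$ continues across $w$ as the inverse of
$G|_{(B,\infty)}$, so $K(w)$ is real. Now let $w>G(B)$, and let $z$ be a
cluster value of $K$ at $w$. Then $G(z)=w$. As $\im G<0$ on $\C^+\cup I$,
Step 1 forces $z\in\Xi\cap\C^-$. Every term of \eqref{eq:Gprime} then has
positive imaginary part. So $G$ is invertible near $z$, its local inverse
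continues $K$ across $w$, and $\im K'(w)=\im(1/G'(z))<0$.

It follows that the density of $\tau_\mu$ decreases on $(0,1/G(B))$ and
vanishes on $(1/G(B),\infty)$. Reflecting $\mu$ gives the corresponding
statement on $(-\infty,0)$.
\end{proof}

\begin{lem}\label{lem:approx}
A Pick density whose exponents at finite endpoints are at least $1/2$ is an
$L^1$-limit of densities of the kind considered in Lemma~\ref{lem:product}.
\end{lem}

The proof is in the appendix. The next lemma supplies the converse direction.
For a related obstruction see \cite[Section 5]{Ha14}.

\begin{lem}\label{lem:edge}
If a FID law $\mu$ has a bounded density $p$ vanishing on $(B,\infty)$, then
$\inf_{\eps\le t\le2\eps}p(B-t)=O(\sqrt\eps)$ as $\eps\downarrow0$.
\end{lem}

\begin{proof}
The function $F=F_\mu$ maps $(B,\infty)$ increasingly onto some
$(u_0,\infty)$ with $u_0\ge0$. The function $H(z)=z+\varphi_\mu(z)$ satisfies
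$H\circ F=\mathrm{id}$ on $\C^+$. Hence it continues across $(u_0,\infty)$ as
the real inverse of $F$, and $\tau_\mu((u_0,\infty))=0$. Since $\tau_\mu\ne0$,
the function $H''(u)=2\int(u-t)^{-3}\tau_\mu(dt)$ is bounded below by a
positive constant on $(u_0,u_0+1)$. Also $H'>0$ and $H(u_0+)=B$, so
\[
F(B+\eps)-u_0=O(\sqrt\eps).
\]
Boundedness of $p$ gives $G_\mu(B+\eps)=O(\log(1/\eps))$, which excludes
$u_0=0$. Therefore
\[
O(\sqrt\eps)=G_\mu(B+)-G_\mu(B+\eps)
=\int_0^\infty\frac{\eps\,p(B-t)}{t(t+\eps)}\,dt
\ge\frac16\inf_{\eps\le t\le2\eps}p(B-t).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:Pick}
For a law $\mu$ with a Pick density on $I$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item The exponent at each finite endpoint of $I$ is at least $1/2$.
\item $\mu$ is FID and $\tau_\mu$ is unimodal.
\item $\mu$ is FSD.
\item $\mu$ is FID.
\end{enumerate}
\end{thm}

\begin{proof}
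Lemmas~\ref{lem:product} and \ref{lem:approx} together with (F2) give
(i)$\Rightarrow$(ii). By (F1), (ii)$\Rightarrow$(iii), and
(iii)$\Rightarrow$(iv) always holds. Lemma~\ref{lem:edge}, applied to $\mu$ and
to its reflection, and \eqref{eq:exponent} give (iv)$\Rightarrow$(i).
\end{proof}

\begin{cor}
The $q$-Gaussian law is FSD for every $q\in[0,1]$. The beta law with density
proportional to $x^{a-1}(1-x)^{b-1}$ is FSD if and only if $a,b\ge3/2$. The
gamma law with density proportional to $x^{a-1}e^{-x}$ is FSD if and only if
$a\ge3/2$.
\end{cor}

\begin{proof}
For $q=1$ we have $W(x)=x$ on $\R$. For $0\le q<1$ the $q$-Gaussian density on
$|x|<2/\sqrt{1-q}$ is proportional to
\[
\sqrt{4-(1-q)x^2}\ \prod_{n\ge1}\Big(1-\frac{(1-q)q^nx^2}{(1+q^n)^2}\Big)
\]
(see \cite{ABBL}). The zeros of the product are real and lie outside the closed
support, so this is a Pick density with both exponents equal to $1/2$. The beta
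and gamma densities with shape parameters at least $1$ are Pick densities with
exponents $a-1$ and $b-1$, respectively $a-1$.

The remaining beta and gamma densities are unbounded, so it suffices to see
that a non-degenerate FSD law $\mu$ has a bounded density. By (F1),
$\int t^{-2}\tau_\mu(dt)=\infty$, where an atom at $0$ contributes $\infty$.
For $z\in\C^+$ and $u=F_\mu(z)$ we have
$0<\im z=\im u\,\big(1-\int|u-t|^{-2}\tau_\mu(dt)\big)$. By Fatou's lemma
$F_\mu$ stays away from $0$, so $G_\mu$ is bounded.
\end{proof}

\begin{examples}
Theorem~\ref{thm:Pick} also shows that densities proportional to the following
functions are FSD.
\begin{enumerate}[\rm(i)]
\item $x^\alpha e^{-x^\beta}$ on $(0,\infty)$, for $\alpha\ge1/2$ and
$1\le\beta\le2$. This includes the Rayleigh and Maxwell laws.
\item $(\cos x)^\alpha$ on $(-\frac\pi2,\frac\pi2)$, for $\alpha\ge1/2$.
\item Any non-zero product of finitely many FSD Pick densities, since the
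functions $W$ add.
\end{enumerate}
\end{examples}

\section{Free selfdecomposability of the Askey-Wimp-Kerov
distributions}\label{sec:AWK}

Let $c>-1$. In terms of the parabolic cylinder functions $D_\nu$ one has
\begin{equation}\label{eq:D}
G_{\mu_c}(z)=-i\,\frac{D_{-c-1}(-iz)}{D_{-c}(-iz)}.
\end{equation}
So $F=F_{\mu_c}$ is meromorphic on $\C$, and it solves the Riccati equation
$F'=zF-F^2-c$ (see \cite{AW,Ke} and \cite[(3.5)]{BBLS}).

Suppose that $\mu_c$ is FID, and write $\varphi=\varphi_{\mu_c}$ and
$\tau=\tau_{\mu_c}$. By (F3), $\varphi$ is the Cauchy transform of the
symmetric measure $\tau$, which has mass $1+c$. The identity
$F(z+\varphi(z))=z$ extends to all of $\C^+$, and differentiating it gives
\begin{equation}\label{eq:ODE}
(1+\varphi'(z))(z\varphi(z)-c)=1,\qquad(z\in\C^+).
\end{equation}
Put $s_n=(1+c)^{-1}\int t^{2n}\tau(dt)$. Comparing asymptotic expansions in
\eqref{eq:ODE}, we find
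\begin{equation}\label{eq:rec}
s_0=1,\qquad s_{n+1}=(2n+1)s_n+(1+c)\sum_{j=0}^{n-1}(2j+1)s_js_{n-j}.
\end{equation}
For $c=0$ the monotonicity in the next lemma is due to \cite{HU}.

\begin{lem}\label{lem:unimodal}
If $c>-1$ and $\mu_c$ is FID, then $\tau=a\delta_0+\frac1\pi h(|t|)\,dt$ with
$a\ge0$ and $h$ positive and non-increasing on $(0,\infty)$.
\end{lem}

\begin{proof}
By symmetry, $z\varphi(z)=1+c+\int t^2(z^2-t^2)^{-1}\tau(dt)$. So
$\im(z\varphi(z))\le0$ in the first quadrant, and \eqref{eq:ODE} gives
$\im\varphi'\ge0$ there. Hence for each $y>0$ the measure
$-\frac1\pi\im\varphi(x+iy)\,dx$ is unimodal, and so is its limit $\tau$ as
$y\downarrow0$. By \eqref{eq:rec}, $s_n\ge(2n-1)!!$. So $\tau$ has unbounded
support, and $h>0$.
\end{proof}

\begin{thm}\label{thm:range}
For $c\ge-1$ the following are equivalent: $\mu_c$ is FID; $\mu_c$ is FSD;
$c\le0$.
\end{thm}

\begin{proof}
For $c\le0$ the law $\mu_c$ is FID by \cite[Theorem 3.1]{BBLS} and FSD by
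\cite{HST}. (The latter also follows from Lemma~\ref{lem:unimodal} and (F1).)

Let $c>0$ and suppose that $\mu_c$ is FID. For $y>0$ put
\[
P(y)=iy\varphi(iy)-c=\int\frac{y^2}{y^2+t^2}\,\tau(dt)-c.
\]
This continuous real function tends to $1$ as $y\to\infty$, and by
\eqref{eq:ODE} it has no zeros. So $P>0$, and letting $y\downarrow0$ gives
$a\ge c$. For $y\le1$, Lemma~\ref{lem:unimodal} now yields
\[
P(y)\ge\frac{h(1)}\pi\int_{-y}^y\frac{y^2}{y^2+t^2}\,dt=\frac{h(1)}2\,y.
\]
On the other hand, by dominated convergence,
\[
y^2\varphi'(iy)=\int\frac{y^2(y^2-t^2)}{(y^2+t^2)^2}\,\tau(dt)\longrightarrow a>0
\qquad\text{as }y\downarrow0.
\]
Thus $(1+\varphi'(iy))P(y)\to\infty$, contradicting \eqref{eq:ODE}.
\end{proof}

We turn to the classes $L_m(\boxplus)$. The next lemma is the free version of a
classical criterion (see \cite{Ur,Sa}). For a finite measure $\tau$ put
$T_b\tau=b^2\DD_b\tau$, and for functions on $(0,\infty)$ put
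$\theta=-x\,\frac d{dx}$.

\begin{lem}\label{lem:Lm}
A law $\mu$ as in {\rm(F3)} lies in $L_m(\boxplus)$ if and only if
$\tau=\tau_\mu$ satisfies
\begin{equation}\label{eq:Lm}
(1-T_{b_1})\cdots(1-T_{b_j})\tau\ge0\qquad
\text{for all }j\le m+1\text{ and }b_1,\dots,b_j\in(0,1).
\end{equation}
For a finite measure $\tau=a\delta_0+|t|k(|t|)\,dt$ with $k$ smooth on
$(0,\infty)$, condition \eqref{eq:Lm} holds if and only if $\theta^jk\ge0$ for
all $j\le m+1$.
\end{lem}

\begin{proof}
The Voiculescu transform $b\varphi_\mu(z/b)$ of $\DD_b\mu$ is the Cauchy
transform of $T_b\tau$. So a FID law $\mu^{(b)}$ exists if and only if
$(1-T_b)\tau\ge0$, and then $\tau_{\mu^{(b)}}=(1-T_b)\tau$. The first claim
follows by induction on $m$.

The operator $1-T_b$ multiplies $a$ by $1-b^2$, and it replaces $k(x)$ by
$k(x)-k(x/b)=\int_1^{1/b}(\theta k)(ux)\,u^{-1}du$. Iterating this gives one
direction of the second claim, and letting all $b_i\uparrow1$ gives the other.
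\end{proof}

From now on let $c\in(-1,0]$, and put
\[
Q=1+\varphi'=\frac1{z\varphi-c},\qquad V=zQ,\qquad U=z-V.
\]
Differentiating, we obtain $zQ'=-Q-cQ^2+z^2Q^2(1-Q)$, and hence
\begin{equation}\label{eq:VU}
zV'=V^2\Big(U-\frac cz\Big),\qquad
\frac{zU'}U=\frac{1+c}{1-Q}-c(1+Q)-z^2Q^2.
\end{equation}
The following boundary properties are proved in the appendix.

\begin{lem}\label{lem:boundary}
The functions $\varphi,Q,V,U$ extend analytically across $\R\setminus\{0\}$,
and:
\begin{enumerate}[\rm(i)]
\item On $(0,\infty)$ we have $h=-\im\varphi$, $\theta h=\im V=|V|^2h>0$,
$\re Q\ge0$ and $|cQ|\le1$.
\item $\im U<0$ on $\C^+$.
\item In the closed upper half-plane, $U(z)\to0$ as $z\to0$, and
$U(z)=(1+c)z^{-1}+O(z^{-3})$ as $z\to\infty$.
\end{enumerate}
\end{lem}

Everything will follow from bounds on $|U|$. To obtain them we combine
\eqref{eq:VU} with a boundary Schwarz lemma at a point where the bound is
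attained, in the manner of Jack's lemma \cite{Ja}. At a point $x>0$ write
\[
q=\re Q,\qquad d=1-q,\qquad v=(\im Q)^2,\qquad\sigma=d^2+v,\qquad
\omega=\frac v\sigma=1-\frac{d^2}\sigma.
\]
Thus $U=x(d-i\sqrt v)$, $|U|^2=x^2\sigma$, $q\ge0$ and $0<\omega\le1$.

\begin{lem}\label{lem:touch}
Let $\lambda_0>0$ and $\lambda_1\ge0$. Suppose that
$(\lambda_0+\lambda_1t^2)|U(t)|^2\le1$ for all $t>0$, with equality at $t=x$.
At this point put
\[
\eps=\lambda_1x^2,\quad\lambda=\lambda_0+\eps,\quad
X=\lambda(1+c-c\sigma)-2q,\quad\ell=\frac1{1+c}+\lambda_1(1+c).
\]
Then
\begin{gather}
\lambda\big((1+c)d-c\sigma(1+q)\big)=q^2-v-\eps\sigma,\label{eq:touch1}\\
2\omega X+2\eps d-\ell\ge|2\lambda d-\ell|.\label{eq:touch2}
\end{gather}
\end{lem}

\begin{proof}
At $x$ we have $\lambda x^2\sigma=1$, so \eqref{eq:VU} reads
\[
\frac{xU'}U=x^2\Big(\lambda\big((1+c)d-c\sigma(1+q)\big)-q^2+v\Big)
+ix^2\sqrt v\,X.
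\]
Since $x$ is a maximum point, the real part equals
$-\eps/\lambda=-x^2\eps\sigma$. This is \eqref{eq:touch1}.

Consider
\[
J(z)=\frac1{U(z)}+(\lambda_0+\lambda_1z^2)U(z)-\ell z,
\]
which satisfies $J(-\bar z)=-\overline{J(z)}$. For $t>0$ we have
$\im J(t)=\im V(t)\,\big(|U(t)|^{-2}-\lambda_0-\lambda_1t^2\big)\ge0$, with
equality at $x$. By Lemma~\ref{lem:boundary}, $J\to0$ at infinity and
$\liminf_{z\to0}\im J\ge0$. The minimum principle gives $\im J\ge0$ on $\C^+$.

Positivity of the Pick matrix of $J$ at the two points $z$ and $-\bar z$ says
that $\im J(z)/\im z\ge|J(z)/z|$. Letting $z=x+iy\to x$, we obtain
$\re J'(x)\ge|J(x)|/x$. At $x$ we have $1/U=\lambda\overline U$, so
$J(x)/x=2\lambda d-\ell$ and
\[
xJ'(x)=\lambda(U-\overline U)\frac{xU'}U+2\eps U-\ell x.
\]
The real part of this is $x(2\omega X+2\eps d-\ell)$, which proves
\eqref{eq:touch2}.
\end{proof}

\begin{lem}\label{lem:half}
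For $c\in(-1,0]$ we have $|U|^2<(1+c)/2$ on $(0,\infty)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:boundary}, $|U|^2$ attains a positive maximum $1/\lambda$ on
$(0,\infty)$. Suppose that $\lambda(1+c)\le2$, and apply Lemma~\ref{lem:touch}
with $\lambda_0=\lambda$ and $\lambda_1=0$. From \eqref{eq:touch1},
\[
(1+q)X=2\lambda(1+c)q-q^2-v-2q\le2q-q^2-v=1-\sigma.
\]
From \eqref{eq:touch2}, $2\omega X\ge\ell\ge1$. Hence
$2-d\le2\omega(1-\sigma)$. In particular $\sigma<1$, so $|d|<1$, and $d\ne0$.
But then
\[
2\omega(1-\sigma)=2\Big(1+d^2-\sigma-\frac{d^2}\sigma\Big)\le2(1-|d|)^2<2-d,
\]
a contradiction.
\end{proof}

\begin{thm}\label{thm:L1}
For every $c\in[-1,0]$ the law $\mu_c$ lies in $L_1(\boxplus)$. There exists
$c_0>-1$ such that $\mu_c\notin L_2(\boxplus)$ for $-1<c<c_0$.
\end{thm}

\begin{proof}
The case $c=-1$ is trivial. Otherwise put $k(x)=h(x)/(\pi x)$ and $\rho=|V|^2$.
Lemma~\ref{lem:boundary} gives $\theta k=(1+\rho)k>0$. By \eqref{eq:VU} and
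Lemmas~\ref{lem:boundary} and \ref{lem:half},
\[
\theta\rho=-2\rho\re(VU-cQ)\ge-2\rho\big(\sqrt{\rho/2}+1\big).
\]
Consequently
\[
\frac{\theta^2k}k=(1+\rho)^2+\theta\rho\ge1+\rho^2-\sqrt{2\rho^3}\ge0,
\]
since $1+\rho^2$ dominates both $2\rho$ and $\rho^2$. By Lemma~\ref{lem:Lm},
$\mu_c\in L_1(\boxplus)$.

As $c\downarrow-1$, \eqref{eq:rec} shows that $s_n\to(2n-1)!!$. Hence
$\tau/(1+c)\to N(0,1)$ weakly. If $\mu_c\in L_2(\boxplus)$ along a sequence
$c\downarrow-1$, then the limit measure $N(0,1)$ satisfies \eqref{eq:Lm} with
$m=2$. This is false, because
\[
\theta^3\big(x^{-1}e^{-x^2/2}\big)=x^{-1}(1+x^2-3x^4+x^6)e^{-x^2/2}
\]
is negative at $x=\sqrt2$.
\end{proof}

\section{The order of free selfdecomposability of the normal
distribution}\label{sec:normal}

In this section $c=0$. We first sharpen Lemma~\ref{lem:half}.

\begin{lem}\label{lem:sharp}
For all $x>0$ we have $(2+x^2/18)|U(x)|^2\le1$.
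\end{lem}

\begin{proof}
The function $(|U(x)|^{-2}-2)/x^2$ is positive by Lemma~\ref{lem:half}. It tends
to $\infty$ as $x\to0$ and to $1$ as $x\to\infty$. Suppose that its infimum
$\lambda_1$ is less than $1/18$. Then the infimum is attained and positive, and
Lemma~\ref{lem:touch} applies with $\lambda_0=2$, $X=\eps+2d$ and
$\ell=1+\lambda_1$. It gives
\begin{gather}
(1+\eps)(\sigma+d)=(1-d)(1-2d),\label{eq:A}\\
\omega(\eps+2d)+2(1+\eps)d\ge1+\lambda_1.\label{eq:B}
\end{gather}
From $\lambda x^2\sigma=1$ we get $\lambda_1=\eps(2+\eps)\sigma$. Hence
\[
\eps\sigma\le\frac{\lambda_1}2<\frac1{36},\qquad
(1+\eps)^2=1+\frac{\lambda_1}\sigma.
\]
Equation \eqref{eq:A} says that $1=(1+\eps)\sigma+(4+\eps)d-2d^2$. Insert this
on the right of \eqref{eq:B}, use $\lambda_1\ge2\eps\sigma$, and multiply by
$\sigma$. The result is
\begin{equation}\label{eq:C}
\eps\sigma\Big(1+d-\frac{d^2}\sigma-3\sigma\Big)
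\ge\sigma^2-2d^2(\sigma-d)=v^2+d^3(2-d).
\end{equation}
Recall that $d\le1$. We exclude three cases.

\emph{Case $d<0$.} Then \eqref{eq:B} forces $\eps>1$, so
$\sigma<\lambda_1/3<1/54$. The left side of \eqref{eq:A} is less than
$\frac1{54}+\frac1{36}$, while the right side exceeds $1$.

\emph{Case $1/5\le d\le1$.} Since $d^2/\sigma+3\sigma\ge2\sqrt3\,d$, the
bracket in \eqref{eq:C} is less than $0.51$. So the left side of \eqref{eq:C} is
less than $0.51/36<0.0142$. The right side is at least $d^3(2-d)\ge0.0144$.

\emph{Case $0\le d<1/5$.} The right side of \eqref{eq:A} exceeds $12/25$. If
$\sigma\le1/6$, the square of the left side is
\[
(\sigma+d)^2+\lambda_1\Big(\sigma+2d+\frac{d^2}\sigma\Big)
<\Big(\frac{11}{30}\Big)^2+\frac1{18}\cdot\frac{47}{30}<0.222
<\Big(\frac{12}{25}\Big)^2.
\]
So $\sigma>1/6$, and the left side of \eqref{eq:C} is less than $0.7/36$. Since
$d(\sigma-d)\le\sigma^2/4$, the right side is at least
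$\sigma^2(1-d/2)>0.9/36$.
\end{proof}

The next inequality is elementary and is proved in the appendix.

\begin{lem}\label{lem:poly}
Let $x>0$, and let $\delta,R$ be real numbers with $\delta^2\le R$ and
$(2+x^2/18)R\le1$. Put $y=x-2\delta$. Then
\[
\Phi:=y^4-4y^3\delta+(5-12R)y^2+(6-8R)y\delta+4(1-R)\delta^2+3(1-R+R^2)>0.
\]
\end{lem}

\begin{thm}\label{thm:normal}
Every non-degenerate normal distribution lies in $L_2(\boxplus)$, and none lies
in $L_3(\boxplus)$.
\end{thm}

\begin{proof}
The classes are invariant under translations and dilations, so it suffices to
treat $N(0,1)$.

\emph{Membership of $L_2(\boxplus)$.} By Lemma~\ref{lem:Lm} and the proof of
Theorem~\ref{thm:L1}, it remains to show that $\theta^3k\ge0$, where
$k(x)=h(x)/(\pi x)$. Since $\theta h=\im V$,
\[
\pi x\,\theta^3k=(1+\theta)^3h=h+\im\Psi,\qquad
\Psi=3V+3\theta V+\theta^2V.
\]
By \eqref{eq:VU}, $\theta V=V^3-xV^2$, and so
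$\theta^2V=3V^5-5xV^4+2x^2V^3+xV^2$. Substituting $V=x-U$ gives
\[
\Psi=x^3+3x-(x^4+5x^2+3)U+(6x^3+7x)U^2-(12x^2+3)U^3+10xU^4-3U^5.
\]
Put $\delta=\re U$ and $R=|U|^2$. For $n=2,3,4,5$ the quotient
$\im(U^n)/\im U$ equals, respectively,
\[
2\delta,\qquad4\delta^2-R,\qquad8\delta^3-4\delta R,\qquad
16\delta^4-12\delta^2R+R^2.
\]
Using $\im U=-\im V$ and $x=y+2\delta$, we find that $\im\Psi=\Phi\cdot\im V$,
with $\Phi$ as in Lemma~\ref{lem:poly}. By Lemmas~\ref{lem:sharp} and
\ref{lem:poly}, $\theta^3k>0$.

\emph{Non-membership of $L_3(\boxplus)$.} Suppose that
$N(0,1)\in L_3(\boxplus)$. Then $(1-b^2)^{-4}(1-T_b)^4\tau$ is a positive
measure, and its $2n$-th moment tends to $M_n=(n+1)^4s_n$ as $b\uparrow1$. So
the linear functional $\mathcal M$ defined by $\mathcal M(u^n)=M_n$ is
non-negative on polynomials that are non-negative on $[0,\infty)$. By
\eqref{eq:rec}, the numbers $s_3,\dots,s_{11}$ are
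\[
27,\ 248,\ 2830,\ 38232,\ 593859,\ 10401712,\ 202601898,\ 4342263000,\
101551822350.
\]
(They count connected chord diagrams; see \cite{BBLS}.) Let $S$ be the shift
$(a_n)\mapsto(a_{n+1})$. Applying $(S-18)^2$, $(S-25)^2$ and $(S-37)^2$ in turn
to $M_3,\dots,M_{11}$ gives the three rows
\begin{gather*}
327168,\ 9978552,\ 316153632,\ 10419150096,\ 357288866784,\
12749974210968,\ 473506124781600;\\
21706032,\ 848063496,\ 33927381984,\ 1397499681768,\ 59312955973200;\\
886241088,\ 47872340976,\ 2344565458464.
\end{gather*}
A final application of $(S-55)^2$ yields
\[
\mathcal M\big(u^3(u-18)^2(u-25)^2(u-37)^2(u-55)^2\big)=-240512757696<0,
\]
which is a contradiction.
\end{proof}

\appendix
\section{Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
Fix $x_0\in I$. Subtract $\frac12(E-x)^{-1}$ from $W$ for each finite endpoint
$E$. The remainder $W^0$ still has the form \eqref{eq:W}. Locally uniformly on
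$\R$ we have
\[
ax=\lim_n\frac{an^2}2\Big(\frac1{n-x}+\frac1{-n-x}\Big),\qquad
\pm|b|=\lim_n\frac{|b|n}{\pm n-x}.
\]
Truncate and discretize the integral in \eqref{eq:W}, and use these two limits
for the linear and constant terms. This gives finite sums
$W_n^0=\sum\alpha_j/(r_j-x)$ with $\alpha_j>0$ that converge to $W^0$ locally
uniformly on $I$. Their poles in $I$, if any, tend to infinity.

For each finite endpoint $E$, add $(\frac12+\frac1n)(E-x)^{-1}$ to $W_n^0$. For
each infinite endpoint add $(E_n-x)^{-1}$, where $E_n$ tends to that endpoint so
slowly that no pole of $W_n^0$ lies between $x_0$ and $E_n$. Call the result
$W_n$. Let $I_n$ be the bounded interval whose endpoints are these points $E$
or $E_n$, and put
\[
p_n(x)=p(x_0)\exp\Big(-\int_{x_0}^xW_n(t)\,dt\Big)1_{I_n}(x).
\]
Up to normalization, $p_n$ is as in Lemma~\ref{lem:product}, and $p_n\to p$
pointwise on $I$.

Each $W_n$ increases on $I_n$, so for large $n$ the $p_n$ are uniformly bounded
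on bounded sets. If $B=\infty$, integrability of $p$ gives $W(x_1)>0$ for some
$x_1$, so the $p_n$ decay exponentially to the right of $x_1$, uniformly for
large $n$. The case $A=-\infty$ is symmetric. By dominated convergence,
$p_n\to p$ in $L^1$, and the same holds after normalization.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Since $\varphi(-\bar z)=-\overline{\varphi(z)}$, we may work in the first
quadrant. By Lemma~\ref{lem:unimodal}, $\tau$ is a mixture of $\delta_0$ and
uniform laws on intervals $[-r,r]$. The Cauchy transform of such a uniform law
has real part $\frac1{2r}\log|\frac{z+r}{z-r}|\ge0$. So $\re\varphi\ge0$ (cf.\
\cite{BH}). Together with $\im\varphi<0$ this gives $\re(z\varphi)\ge0$. As
$c\le0$, we conclude that
\[
\re Q\ge0,\qquad|cQ|\le1,\qquad|Q|\le|z\varphi|^{-1}.
\]

The function $-\im\varphi$ is $\pi$ times the Poisson integral of $\tau$, so it
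is bounded away from $0$ near any $x>0$. Hence $\varphi'=Q-1$ is bounded near
$x$. So $\varphi$ has a limit at $x$, and $z\varphi-c$ has a non-zero limit.
The local existence and uniqueness theorem for the holomorphic equation
\eqref{eq:ODE} now continues $\varphi$ across $x$. Stieltjes inversion gives
$h=-\im\varphi$. Thus $\theta h=x\im\varphi'=\im V$, and $V=1/(\varphi-c/z)$
gives $\im V=|V|^2h$. This proves (i).

The last formula for $V$ also shows that $V$ is the reciprocal Cauchy transform
of the non-degenerate probability measure $\tau+|c|\delta_0$. Hence
$\im V(z)>\im z$ on $\C^+$, which is (ii).

For (iii), put $\zeta=z+\varphi(z)$, so that $F(\zeta)=z$. Let $z\to0$. If
$c<0$, then $|V|\le|z/c|\to0$. If $c=0$, then $G_{\mu_0}$ is entire and
$G_{\mu_0}(\zeta)=1/z$, so $\zeta\to\infty$ and $V=1/\varphi\to0$. In both
cases $U\to0$.

For $|z|\ge1$, splitting the Poisson integral at $|t|=1/2$ gives
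$-\im\varphi\le C:=h(1/2)+2$. So $\re\zeta\ge\re z\ge0$ and
$\im\zeta\ge\im z-C$. Thus $\zeta\to\infty$ as $z\to\infty$, and eventually
$|\arg(-i\zeta)|\le2\pi/3$. In the sector $|\arg w|\le2\pi/3$ the standard
asymptotic expansion of $D_\nu(w)\,w^{-\nu}e^{w^2/4}$ in powers of $w^{-2}$ is
uniform \cite[12.9.1]{DLMF}. So \eqref{eq:D} gives
\[
z=F(\zeta)=\zeta-\frac{1+c}\zeta-\frac{(1+c)(2+c)}{\zeta^3}+O(\zeta^{-5}).
\]
Inverting, $\varphi(z)=(1+c)(z^{-1}+z^{-3})+O(z^{-5})$. Therefore
$Q=1-(1+c)z^{-2}+O(z^{-4})$, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Put $P=y\delta$. We have $0\le R<1/2$ and $3(1-R+R^2)\ge9/4$.

If $P\le0$, then $-4y^3\delta\ge0$. Also
$(6-8R)|\delta|\le(6-8R)\sqrt R\le2$. Hence
\[
\Phi\ge y^4-y^2-2|y|+\tfrac94=(|y|-1)^2(y^2+2|y|+2)+\tfrac14>0.
\]

If $P>0$ and $R\le3/7$, then $\delta^2\le3/7$, and
\begin{align*}
\Phi&\ge y^4-4y^3\delta-\tfrac17y^2+\tfrac{18}7P+\tfrac{16}7\delta^2+\tfrac94\\
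&=\big(y^2-2P-3\delta^2-\tfrac1{14}\big)^2+2P^2
+\big(\tfrac{16}7-12\delta^2\big)P
+\big(\tfrac{13}7-9\delta^2\big)\delta^2+\tfrac94-\tfrac1{196}\\
&\ge2P^2-\tfrac{20}7P-\tfrac67+\tfrac94-\tfrac1{196}
\ \ge\ \tfrac{18}{49}.
\end{align*}

If $P>0$ and $R>3/7$, then the hypothesis gives $x^2<6$. Using $R<1/2$ and
$2\delta=x-y$, we get
\begin{align*}
\Phi&\ge y^4-4y^3\delta-y^2+2P+2\delta^2+\tfrac94
=3y^4-2xy^3-\tfrac32y^2+\tfrac12x^2+\tfrac94\\
&=3\big(y^2-\tfrac13xy-\tfrac56\big)^2
+\big(\tfrac72-\tfrac13x^2\big)y^2-\tfrac53xy+\tfrac12x^2+\tfrac16\\
&\ge\tfrac32y^2-\tfrac53xy+\tfrac12x^2+\tfrac16>0.
\end{align*}
The last step holds because $(5/3)^2<4\cdot\frac32\cdot\frac12$.
\end{proof}

\end{document}
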